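\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[The degree of weak synthesis of the anti-diagonal]
{The exact degree of local weak synthesis of the anti-diagonal in Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

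\begin{abstract}
Let $G$ be an $n$-dimensional Lie group, and let $2d$ be the largest
dimension of its coadjoint orbits. Park and Samei bounded the degree of
local weak synthesis of the anti-diagonal $\check{\Delta}_G$ for
$A(G\times G)$ by $[\frac n2]+1$. We prove that this degree is exactly
$d+1$, and we identify the test functions in the smallest closed ideal with
hull $\check{\Delta}_G$. The degree of
$(\Delta_G\times\Delta_G)\Delta_{G\times G}$, which they bounded by
$[\frac{3n}2]+1$, is also $d+1$. Both results are cases of a formula for the
sets $\{g_1^{\pm1}\cdots g_m^{\pm1}=e\}$, which we extend to all locally
compact groups. The main tool is an $L^2$-boundedness criterion for
convolution operators that holds on every Lie group.
\end{abstract}

\maketitle

\section{Introduction}

When spectral synthesis fails for a closed set, the extent of the failure
can be measured by the least power of the ideal of the set that falls into
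the smallest closed ideal with the same hull. Sets for which such a power
exists are Warner's sets of weak synthesis \cite{W}. The classical example
is the Euclidean sphere, treated by Varopoulos \cite{V}. Orbits of linear
groups in $\R^n$ were studied by Kirsch and M\"uller \cite{KM}, and
submanifolds of Lie groups by Ludwig and Turowska \cite{LT}, who obtained an
upper bound for the degree in terms of the dimension.

For a locally compact group $G$, the anti-diagonal
$\check{\Delta}_G=\{(g,g^{-1})\mid g\in G\}$ is of particular interest
because of its connection with derivations on the Fourier algebra $A(G)$.
Following Johnson \cite{J}, Forrest, Samei and Spronk \cite{FSS} proved for
compact $G$ that $\check{\Delta}_G$ is of synthesis if and only if $A(G)$ is
weakly amenable, if and only if the identity component $G_e$ is abelian.
For a Lie group of dimension $n$, Park and Samei \cite{PS} proved that
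$\check{\Delta}_G$ is of local smooth synthesis, and of local weak synthesis
of degree at most $[\frac n2]+1$. They also obtained the bound
$[\frac{3n}2]+1$ for the product of diagonal subgroups
$(\Delta_G\times\Delta_G)\Delta_{G\times G}$ in $G^4$. In the opposite
direction, after work of Choi and Ghandehari \cite{CG,CG2} on derivations,
Lee, Ludwig, Samei and Spronk \cite{LLSS} showed that the degree of
$\check{\Delta}_G$ is at least $2$ for every connected non-abelian Lie
group. Their proof reduces the question to five classes of groups of
dimension at most three and uses the Plancherel formula of each. Losert
\cite{Lo} later characterized weak amenability of $A(G)$ for all locally
compact groups by constructing derivations. To our knowledge, $2$ and
$[\frac n2]+1$ have remained the best general bounds for the degree.

In this article we compute the degree. For a Lie group $G$ it equals $d+1$,
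where $2d$ is the largest dimension of a coadjoint orbit. We proceed as
follows.

Section \ref{S:prelim} fixes the notation and introduces a weight $w$ on the
dual of the Lie algebra. It takes over the role that the dimensions of the
irreducible representations play in \cite{J} and \cite{FSS}.

In Section \ref{S:conv} we show that a distribution supported near the
identity of a Lie group is a bounded convolver on $L^2$ if its Euclidean
Fourier transform is bounded together with all its derivatives along the
coadjoint action (Theorem \ref{T:conv}). Criteria in terms of the Euclidean
Fourier transform were given for nilpotent groups by Howe \cite{Ho} and
G{\l}owacki \cite{Gl}. For central distributions on compact groups one has
the wrapping theorem of Dooley and Wildberger \cite{DW}. Our proof uses
the elementary part of the Kashiwara--Vergne method \cite{KV,R} and no
representation theory.

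Section \ref{S:words} deals with the sets
$\{g_1^{\pm1}\cdots g_m^{\pm1}=e\}$ in $G^m$. We express their degree through
a space of polynomials and bound these polynomials by a power of $w$. In
Subsection \ref{S:anti} we use Theorem \ref{T:conv} to show that the bound
is attained for the anti-diagonal. This gives its degree and a description
of its smallest closed ideal (Theorem \ref{T:anti}). In Subsection
\ref{S:products} we find the degree of all the other sets, including
$(\Delta_G\times\Delta_G)\Delta_{G\times G}$ (Theorem \ref{T:words}).

Finally, in Section \ref{S:lc} we remove the assumption that $G$ is a Lie
group (Theorem \ref{T:lc}). As in \cite{PS}, the results concern
\emph{local} weak synthesis. Remark \ref{R:global} explains what they give
without that word.

\section{Preliminaries and notation}\label{S:prelim}

\subsection{Fourier algebras and distributions}\label{S:fourier}
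We refer to \cite{E} for the facts in this subsection. Let $H$ be a locally
compact group with a left Haar measure and left regular representation
$\lambda$. The algebra $A(H)$ consists of the functions
$$u(g)=\int_Hf_1(gy)f_2(y)\,dy\qquad(f_1,f_2\in L^2(H)),$$
and $\|u\|$ is the infimum of $\|f_1\|_2\|f_2\|_2$. It is regular, its
compactly supported elements are dense, and its dual is
$VN(H)=\lambda(H)''$. Inversion acts isometrically on $A(H)$, and left and
right translations act isometrically and strongly continuously. If
$\iota:H'\to H$ is a continuous homomorphism and $\theta\in A(H')$, then
$u\mapsto\theta\cdot(u\circ\iota)$ is bounded from $A(H)$ to $A(H')$. If $K$
is a compact normal subgroup of an open subgroup $H_1$ of $H$, then
$A(H_1/K)$ embeds isometrically in $A(H)$.

When $H$ is a Lie group, the space $\D(H)$ of test functions embeds
continuously and densely in $A(H)$, so the elements of $VN(H)$ are
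distributions. We write $VN_c(H)$ for those with compact support. A
compactly supported distribution $T$ lies in $VN_c(H)$ if and only if
$f\mapsto T*f$ is bounded on $L^2(H)$. The formal adjoint of this operator
is convolution by $T^*$, the complex conjugate of the image of $T$ under
inversion.

\subsection{The degree of synthesis}
For a closed set $E\subseteq H$, let $I(E)$ be the ideal of all $u\in A(H)$
that vanish on $E$, and let $J(E)$ be the closure of the set of compactly
supported elements of $I(E)$. Let $I_0(E)$ consist of the $u\in A(H)$ whose
support is compact and disjoint from $E$. An element of $VN(H)$ annihilates
$I_0(E)$ exactly when it is supported in $E$. The \emph{degree} of $E$ is
$$\nil(E)=\inf\{k\geq1\mid J(E)^k\subseteq\overline{I_0(E)}\}.$$
Thus $E$ is of local synthesis if $\nil(E)=1$, and of local weak synthesis
if $\nil(E)<\infty$.

\begin{rmk}\label{R:global}
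Using $I(E)$ in place of $J(E)$ gives the degree of weak synthesis. It
equals $\nil(E)$ if $A(H)$ has an approximate identity, for instance if $H$
is amenable, since then $I(E)=J(E)$. In general it is $\nil(E)$ or
$\nil(E)+1$. Indeed, $uI(E)^k\subseteq J(E)^k$ for every compactly supported
$u\in A(H)$ by regularity, and so $I(E)^{k+1}\subseteq\overline{J(E)^k}$.
We do not know whether the larger value can occur for the sets studied here.
\end{rmk}

\subsection{Weights and the Kirillov form}
Let $H$ be a Lie group of dimension $N$. We identify its Lie algebra $\fh$
and the dual $\fh^*$ with $\R^N$ by means of a basis, and write $\fh_r$ for
the open ball of radius $r$. The basis is scaled so that $X\mapsto e^X$ is
a diffeomorphism on $\fh_2$, with inverse $\log$. For $h\in H$, $X\in\fh$
and $\xi\in\fh^*$ we abbreviate
$$hX=\Ad(h)X,\qquad\xi h=\xi\circ\Ad(h).$$
The Fourier transform on $\fh$ is $\hat f(\xi)=\int f(X)e^{-i\xi(X)}dX$.

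\begin{defn}
Let $L\geq1$. A function $v:\fh^*\to(0,\infty)$ is an \emph{$L$-weight} if
$$v(\xi e^Z+\eta)\leq L\,v(\xi)(1+|\eta|)^L\qquad
(\xi,\eta\in\fh^*,\ |Z|\leq1).$$
It is a \emph{weight} if it is an $L$-weight for some $L$.
\end{defn}

Products and reciprocals of weights are weights. Now let $G$ be a Lie group
of dimension $n$ with Lie algebra $\fg$. We regard the form
$B_\xi(X,Y)=\xi([X,Y])$ both as an element of $\bigwedge^2\fg^*$ and as a
skew-symmetric matrix. Its rank is the dimension of the coadjoint orbit of
$\xi$. Put
$$d=d(G)=\tfrac12\max_{\xi\in\fg^*}\operatorname{rank}B_\xi,\qquad
w(\xi)=\det(1+B_\xi)^{1/2},$$
and let $\cP$ be the space of complex polynomials $p$ on $\fg^*$ for which
$|p|/w$ is bounded.

\begin{lem}\label{L:weight}
{\rm (i)} If $p_1,\dots,p_s$ span a non-zero space of polynomials on $\fg^*$
that is invariant under $G$ and under translations, then
$(\sum|p_j|^2)^{1/2}$ is a weight.\\
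{\rm (ii)} $w$ is an even weight, and $w(\xi)\leq C(1+|\xi|)^d$.\\
{\rm (iii)} $\cP$ is finite-dimensional and $G$-invariant, and the largest
degree of its elements is $d$.
\end{lem}

\begin{proof}
(i) By translation invariance the $p_j$ have no common zero. Moreover
$p_j(\xi g+\eta)=\sum_kc_{jk}(g,\eta)p_k(\xi)$, where the $c_{jk}$ are
polynomials in $\eta$ with coefficients continuous in $g\in G$.

(ii), (iii) The determinant of $1+B_\xi$ is the sum of the principal minors
of $B_\xi$. Hence $w^2$ is the sum of the squares of the principal
Pfaffians, including the empty one, which is $1$. These Pfaffians are the
coefficients of $e^{B_\xi}=\sum_kB_\xi^{\wedge k}/k!$ in $\bigwedge\fg^*$,
so their largest degree is $d$. Their span satisfies the hypothesis of (i),
because $e^{B_{\xi g+\eta}}=\Ad(g)^*e^{B_\xi}\wedge e^{B_\eta}$. All the
assertions follow.
\end{proof}

Fix $0<r_1\leq1$ such that $(e^{\ad X}-1)/\ad X$ and its inverse have norm
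at most $2$ for $|X|\leq r_1$. Since $|\zeta\circ\ad X|=|B_\zeta X|$, we have
\begin{equation}\label{eq:move}
\tfrac12|B_\zeta X|\leq|\zeta e^X-\zeta|\leq2|B_\zeta X|\qquad
(\zeta\in\fg^*,\ |X|\leq r_1).
\end{equation}
Fix also a compact neighborhood $U$ of $e$ in $G$ with
$U^{-1}U\subseteq\exp\fg_{r_1}$.

\begin{lem}\label{L:volume}
There is a constant $C$ such that
$$\int_U(1+|\eta-\xi h|)^{-n-1}dh\leq Cw(\eta)^{-2}\qquad
(\xi,\eta\in\fg^*).$$
\end{lem}

\begin{proof}
Let $h_0$ minimize $|\eta-\xi h|$ on $U$, and put $\zeta=\xi h_0$. Write
$h\in U$ as $h_0e^X$ with $|X|<r_1$. By (\ref{eq:move}) and minimality,
$$|B_\eta X|\leq|B_\zeta X|+C|\eta-\zeta|
\leq2|\xi h-\zeta|+C|\eta-\zeta|\leq(4+C)|\eta-\xi h|.$$
The integral is therefore at most a constant times
$$\int_\fg(1+|(1+B_\eta)X|)^{-n-1}dX=C'\det(1+B_\eta)^{-1}.\qedhere$$
\end{proof}

\section{Bounded convolution operators on a Lie group}\label{S:conv}

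Throughout this section $H$ is a Lie group of dimension $N$.

\subsection{Smoothness under the adjoint action}
For a compactly supported distribution $\kappa$ on $\fh$, let $h\cdot\kappa$
be its image under $\Ad(h)$, so that
$\widehat{h\cdot\kappa}(\xi)=\hat\kappa(\xi h)$. A function $f$ is
identified with the distribution $f\,dX$. Let $\cL_1,\dots,\cL_N$ be the
generators of this action corresponding to the basis of $\fh$. They are
first order differential operators. For $I=(i_1,\dots,i_k)$ put $|I|=k$ and
$\cL_I=\cL_{i_1}\cdots\cL_{i_k}$. For a weight $v$ and $f\in\D(\fh)$ we define
$$\|\kappa\|_{v,k}=\max_{|I|\leq k}\big\|\widehat{\cL_I\kappa}/v\big\|_\infty,
\qquad\|f\|_{2,k}=\max_{|I|\leq k}\|\cL_If\|_2.$$
We write $\kappa\in S(v)$ if $\|\kappa\|_{v,k}<\infty$ for all $k$.

Applied to the map $h\mapsto h\cdot f$, the basic left-invariant vector
fields give $h\cdot\cL_jf$, and the right-invariant ones give
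$\cL_j(h\cdot f)$. The first of these facts implies
\begin{equation}\label{eq:deriv}
\|\partial_Z^\beta(e^Z\cdot f)\|_{\bullet,0}\leq C\|f\|_{\bullet,|\beta|}
\qquad(|Z|\leq1),
\end{equation}
where $\bullet$ stands for $2$ or for an $L$-weight $v$. Here, and in the
lemmas of this section, the constants depend on $v$ only through $L$.

\begin{lem}\label{L:freeze}
For each $f\in\D(\fh)$ there are $f_\nu\in\D(\fh)$, $\nu\in\Z^N$, such that
$$f(e^ZX)=\sum_\nu e^{i\nu\cdot Z}f_\nu(X)\qquad
(X\in\fh,\ |Z|\leq\tfrac12),$$
with $\sum\|f_\nu\|_\infty<\infty$ and
$\|f_\nu\|_{\bullet,0}\leq C_k(1+|\nu|)^{-k}\|f\|_{\bullet,k}$ for all $k$.
\end{lem}

\begin{proof}
Take $\chi\in\D(\fh_1)$ equal to $1$ on $\fh_{1/2}$, and let $f_\nu(X)$ be
the Fourier coefficients of $Z\mapsto\chi(Z)f(e^ZX)$ on $[-\pi,\pi]^N$. Since
$f(e^ZX)=\det(e^{-\ad Z})(e^{-Z}\cdot f)(X)$, the estimates follow from
(\ref{eq:deriv}) and integration by parts.
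\end{proof}

The next lemma is a dyadic smoothing of the usual kind. For a function
$\rho$ on $\fh$ we write $\rho_t(Z)=t^{-N}\rho(Z/t)$.

\begin{lem}\label{L:dyadic}
Let $r>0$ and $k\geq1$. Every $f\in\D(\fh_{r/2})$ is the sum of a uniformly
convergent series $\sum_{l\geq0}f^{(l)}$ with $f^{(l)}\in\D(\fh_r)$ and
$$\|f^{(l)}\|_{v,j}\leq C_{j,k}\,2^{l(j-k)}\|f\|_{v,k}\qquad(j\geq0).$$
\end{lem}

\begin{proof}
Choose $\rho\in\D(\fh_1)$ with integral $1$ and with vanishing moments of
orders $1,\dots,k-1$, supported in a ball on which
$\|\Ad(e^Z)\|<2$. Put $S_tf=\int\rho_t(Z)\,e^Z\cdot f\,dZ$. Then $S_tf\to f$
uniformly as $t\to0$. Let $f^{(0)}=S_1f$, and for $l\geq1$ let
$$f^{(l)}=S_tf-S_{2t}f=\int\sigma_t(Z)\,e^Z\cdot f\,dZ,\qquad
t=2^{-l},\quad\sigma=\rho-\rho_2.$$
We have $\cL_I(e^Z\cdot f)=R_I(e^Z\cdot f)$, where $R_I$ is a differential
operator in $Z$ of order $|I|$ with smooth coefficients. For $l=0$ it
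suffices to integrate by parts. For $l\geq1$ use Taylor's formula and
(\ref{eq:deriv}) to write
$$e^Z\cdot f=\sum_{|\beta|<k}Z^\beta F_\beta+F(Z),$$
with $\|F_\beta\|_{v,0}\leq C\|f\|_{v,k}$ and
$\|F(Z)\|_{v,0}\leq C|Z|^k\|f\|_{v,k}$. If $R_I'$ is the transpose of $R_I$,
then
$$\cL_If^{(l)}=\sum_{|\beta|<k}\Big(\int\sigma_t\,R_IZ^\beta\,dZ\Big)F_\beta
+\int(R_I'\sigma_t)(Z)F(Z)\,dZ.$$
The scalar integrals are $O(t^k)$, since all moments of $\sigma$ of order
less than $k$ vanish. The last term has norm at most
$Ct^{k-|I|}\|f\|_{v,k}$, since $R_I'\sigma_t$ is supported in $\fh_{2t}$ and
has $L^1$-norm $O(t^{-|I|})$.
\end{proof}

\subsection{Products}
The following lemma is known. It comes from the method of Kashiwara and
Vergne \cite{KV}, as developed by Rouvi\`ere \cite{R}. We recall the short
proof.

\begin{lem}\label{L:KV}
{\rm (i)} There are smooth $H$-valued maps $a,b$, defined near
$0\in\fh\times\fh$ and equal to $e$ at $0$, such that
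$e^{X+Y}=e^{a(X,Y)X}e^{b(X,Y)Y}$.\\
{\rm (ii)} For every $l$ there are smooth $H$-valued maps $a_1,\dots,a_l$,
defined near $0\in\fh^l$ and equal to $e$ at $0$, such that
$\log(e^{X_1}\cdots e^{X_l})=\sum_ia_i(X_1,\dots,X_l)X_i$.
\end{lem}

\begin{proof}
(i) Group the brackets in Dynkin's form of the Campbell--Hausdorff series
according to their first letter. This gives analytic maps $F_1,F_2$,
vanishing at $0$, with
$$\log(e^Ye^X)=X+Y+(e^{-\ad X}-1)F_1(X,Y)+(1-e^{\ad Y})F_2(X,Y).$$
Consider the system
$$\dot a_ta_t^{-1}=t^{-1}F_1(tX_t,tY_t),\qquad
\dot b_tb_t^{-1}=t^{-1}F_2(tX_t,tY_t),\qquad a_0=b_0=e,$$
where $X_t=a_tX$ and $Y_t=b_tY$. The right-hand sides are smooth also at
$t=0$, and the solution is constant if $X=Y=0$. So for small $X,Y$ it exists
on $[0,1]$ and depends smoothly on $X,Y$. For $g_t=e^{tX_t}e^{tY_t}$ we find
\begin{align*}
\dot g_tg_t^{-1}&=\Ad(e^{tX_t})\big(X_t+Y_t+(e^{-t\ad X_t}-1)\dot a_ta_t^{-1}
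+(1-e^{t\ad Y_t})\dot b_tb_t^{-1}\big)\\
&=t^{-1}\Ad(e^{tX_t})\log(e^{tY_t}e^{tX_t})=t^{-1}\log g_t.
\end{align*}
For $Z_t=\log g_t$ this reads $\dot Z_t=Z_t/t$. Hence $Z_t=t(X+Y)$, and we
take $a=a_1$ and $b=b_1$.

(ii) The map $\Theta(X,Y)=(aX,bY)$ has derivative the identity at $0$, so it
is a local diffeomorphism. If $(X_1,X_2)=\Theta(X,Y)$, then
$\log(e^{X_1}e^{X_2})=a^{-1}X_1+b^{-1}X_2$. This is the case $l=2$, and
induction gives the rest.
\end{proof}

For distributions supported near $0$, let $\kappa_1\star\kappa_2$ be the
image of $\kappa_1\otimes\kappa_2$ under $(X,Y)\mapsto\log(e^Xe^Y)$. Then
$\exp_*(\kappa_1\star\kappa_2)=\exp_*\kappa_1*\exp_*\kappa_2$. As this map
commutes with the adjoint action, each $\cL_j$ is a derivation for $\star$.

\begin{lem}\label{L:product}
There is $r>0$, depending only on $H$, with the following property. For
every $L$ there is $k_0$ such that, for all $L$-weights $v,v'$, all
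$f,f'\in\D(\fh_r)$ and all $k\geq0$,
$$\|f\star f'\|_{vv',k}\leq C_k\sum_{i+j=k}\|f\|_{v,k_0+i}\|f'\|_{v',k_0+j}.$$
\end{lem}

\begin{proof}
By the Leibniz rule we may assume $k=0$. Let $\Omega$ be an open
neighborhood of $0$ on which $\Theta$ is a diffeomorphism and
$|\log a|,|\log b|\leq\frac12$. Choose $r$ with
$\overline{\fh_r}\times\overline{\fh_r}\subseteq\Theta(\Omega)$, and choose
$\psi\in\D(\Omega)$ equal to the absolute value of the Jacobian of $\Theta$
on $\Theta^{-1}(\overline{\fh_r}\times\overline{\fh_r})$. By Lemmas
\ref{L:KV} and \ref{L:freeze},
\begin{align*}
\widehat{f\star f'}(\xi)&=\iint\psi(X,Y)f(aX)f'(bY)e^{-i\xi(X+Y)}dX\,dY\\
&=(2\pi)^{-2N}\sum_{\mu,\nu}\iint\widehat{\psi_{\mu\nu}}(\eta,\zeta)\,
\widehat{f_\mu}(\xi-\eta)\,\widehat{f'_\nu}(\xi-\zeta)\,d\eta\,d\zeta,
\end{align*}
where $\psi_{\mu\nu}=\psi\,e^{i\mu\cdot\log a+i\nu\cdot\log b}$. Fix an
integer $k_1>2L+2N$. The $C^{k_1}$-norm of $\psi_{\mu\nu}$ is
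$O((1+|\mu|+|\nu|)^{k_1})$, and hence so is
$\iint|\widehat{\psi_{\mu\nu}}|(1+|\eta|)^L(1+|\zeta|)^L$. Therefore
$$\|f\star f'\|_{vv',0}\leq C\sum_{\mu,\nu}(1+|\mu|+|\nu|)^{k_1}
\|f_\mu\|_{v,0}\|f'_\nu\|_{v',0}.$$
By Lemma \ref{L:freeze} we can take $k_0=k_1+N+1$.
\end{proof}

\subsection{The boundedness criterion}
The proof below adapts the familiar argument for pseudodifferential
operators of negative order, in which passing from $T$ to $T^*T$ doubles the
order. Two things must be kept under control during the iteration. Lemma
\ref{L:dyadic} makes up for the loss of $k_0$ derivatives, and a partition
of unity prevents the supports from growing.

\begin{thm}\label{T:conv}
Let $H$ be a Lie group, let $r$ be as in Lemma\/ $\ref{L:product}$, and let
$\kappa,\kappa'$ be distributions with compact support in $\fh_{r/2}$. Then:\\
{\rm (i)} If $\kappa\in S(v)$ and $\kappa'\in S(v')$, then
$\kappa\star\kappa'\in S(vv')$.\\
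{\rm (ii)} If $\kappa\in S(1)$, then $\exp_*\kappa\in VN(H)$.
\end{thm}

\begin{proof}
For a test function $f$ put $\Op(f)=\int f(X)\lambda(e^X)\,dX$ and
$f^*(X)=\overline{f(-X)}$. Then $\Op(f)^*\Op(f)=\Op(f^*\star f)$ for
$f\in\D(\fh_r)$, and $\|f^*\|_{v,j}=\|f\|_{v,j}$. We first show that, for
some $k$ and $C$,
\begin{equation}\label{eq:bound}
\|\Op(f)\|\leq C\|f\|_{1,k}\qquad(f\in\D(\fh_{r/2})),
\end{equation}
where the subscript $1$ denotes the constant weight.

The functions $v_s(\xi)=(1+|\xi|)^{-s}$, $0\leq s\leq N+1$, are $L$-weights
for a common $L$. Take the corresponding $k_0$ and put $k=2k_0+2$. Let
$M(s)\in[0,\infty]$ be the best constant in
$$\|\Op(f)\|\leq M(s)\|f\|_{v_s,k}\qquad(f\in\D(\fh_{r/2})).$$
Since $\|\Op(f)\|\leq\|f\|_{L^1}\leq C\|\hat f\|_{L^1}$, the constant
$M(N+1)$ is finite.

Choose finitely many $\theta_i\in\D(\fh)$ with sum $1$ on $\fh_r$, such that
$e^{-X}e^Y\in\exp\fh_{r/2}$ whenever $X,Y\in\supp\theta_i$. Multiplication
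by a test function is bounded for $\|\cdot\|_{v_s,0}$, uniformly in $s$, by
the weight inequality. By the Leibniz rule the same holds for each
$\|\cdot\|_{v_s,j}$.

Let $0<s\leq(N+1)/2$ and $\|f\|_{v_s,k}\leq1$. Decompose $f$ by Lemma
\ref{L:dyadic}, and put $\varphi=\theta_if^{(l)}$. Then
$\varphi\in\D(\fh_r)$, $\varphi^*\star\varphi\in\D(\fh_{r/2})$, and
$\|\varphi\|_{v_s,j}\leq C2^{l(j-k)}$ for $j\leq k+k_0$. Lemma
\ref{L:product} gives
$$\|\Op(\varphi)\|^2\leq M(2s)\|\varphi^*\star\varphi\|_{v_{2s},k}
\leq CM(2s)2^{l(2k_0-k)}=CM(2s)4^{-l}.$$
Taking square roots and summing over $i$ and $l$, we obtain
$$M(s)\leq C_0M(2s)^{1/2}$$
with $C_0$ independent of $s$. By induction,
$M(s)\leq\max\{C_0^2,M(N+1)\}$ for all $s=2^{-j}(N+1)$. For a fixed test
function $f$ we have $\|f\|_{v_s,k}\to\|f\|_{1,k}$ as $s\to0$. This proves
(\ref{eq:bound}).

Now take $\rho\in\D(\fh)$ with integral $1$, and form the Euclidean
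convolutions $\kappa*\rho_t$. The $\cL_j$ are derivations for Euclidean
convolution, and $\cL_I\rho_t=(\cL_I\rho)_t$. Hence
$\|\kappa*\rho_t\|_{v,j}\leq C_j\|\kappa\|_{v,j}$ uniformly in $t$. Both
assertions follow by applying Lemma \ref{L:product} and (\ref{eq:bound}) to
$\kappa*\rho_t$ and $\kappa'*\rho_t$, and letting $t\to0$.
\end{proof}

\section{General results on sets defined by a word}\label{S:words}

In this section and the next, $G$ is a Lie group of dimension $n$. By a
\emph{word} we mean a map
$$W:G^m\to G,\qquad W(g)=g_1^{\eps_1}\cdots g_m^{\eps_m},\qquad\eps_i=\pm1.$$
Let $2c$ be the number of sign changes in the sequence
$\eps_1,\dots,\eps_m,\eps_1$, and put
$$E_W=W^{-1}(e),\qquad q=q(W)=m-c.$$
The anti-diagonal corresponds to $W=g_1g_2$, for which $q=2$.

\subsection{Reduction to a space of polynomials}
Put $\Gamma=G^{m-1}$. We use the coordinates $(l,z)\in\Gamma\times G$ on
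$G^m$ given by $z=W(g)$ and $l_i=g_i^{\eps_i}\cdots g_m^{\eps_m}$,
$2\leq i\leq m$. Thus $E_W=\Gamma\times\{e\}$. Left translation of $l$ by
$h\in\Gamma$ replaces $g_i^{\eps_i}$ by $h_ig_i^{\eps_i}h_{i+1}^{-1}$, where
$h_1=h_{m+1}=e$. This is a two-sided translation of $G^m$. So $\Gamma$ acts
isometrically and strongly continuously on $A(G^m)$, preserves $W$, and is
transitive on $E_W$.

The next lemma is a case of the local smooth synthesis of orbits
\cite{KM,LT,PS}. We give the averaging argument because it is needed again
in Section \ref{S:lc}.

\begin{lem}\label{L:smooth}
$\D(G^m)\cap I(E_W)$ is dense in $J(E_W)$.
\end{lem}

\begin{proof}
Let $u\in I(E_W)$ have compact support. For $\rho\in\D(\Gamma)$ put
$Ru(l,z)=\int\rho(h)u(h^{-1}l,z)\,dh$. Since $u$ is a limit of such
functions, it suffices to approximate $Ru$. Choose test functions $u_j\to u$
in $A(G^m)$ with supports in a fixed compact set. Then $u_j(\cdot,e)\to0$
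uniformly, so $Ru_j(\cdot,e)=\rho*u_j(\cdot,e)\to0$ in $\D(\Gamma)$. If
$\chi\in\D(G)$ and $\chi(e)=1$, the test functions
$Ru_j(l,z)-Ru_j(l,e)\chi(z)$ vanish on $E_W$ and converge to $Ru$.
\end{proof}

The distributions on $G$ supported at $e$ are given by
$$\langle D_p,f\rangle=p(-i\partial_X)f(e^X)\big|_{X=0},$$
where $p$ is a polynomial on $\fg^*$. If $T\in VN_c(G^m)$ is supported in
$E_W$, there is therefore a unique $p$ with
$\langle T,f\circ W\rangle=\langle D_p,f\rangle$ for all $f\in C^\infty(G)$.
We say that $T$ \emph{represents} $p$, and we denote by $\cQ_W$ the space of
all polynomials represented in this way. It contains $1$. It is
$G$-invariant, as we see by conjugating all the coordinates $g_i$ by the
same element. It is translation invariant, as we see by multiplying $T$ by
$e^{i\eta(\log W)}$.

\begin{prop}\label{P:reduction}
Suppose that the elements of $\cQ_W$ have a largest degree $k$. Then:\\
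{\rm (i)} A function $u\in\D(G^m)$ belongs to $\overline{I_0(E_W)}$ if and
only if $\langle D_p,u(l,\cdot)\rangle=0$ for all $l\in\Gamma$ and
$p\in\cQ_W$.\\
{\rm (ii)} $\nil(E_W)=k+1$.
\end{prop}

\begin{proof}
(i) Suppose that the condition holds. Apply Taylor's formula of order $k$ in
the variable $\log z$. Near $E_W$ it expresses $u$ as a finite sum
$\sum u_j\cdot(f_j\circ W)$, where the $u_j$ are smooth and each $f_j$ is
annihilated by all $D_p$, $p\in\cQ_W$. Namely, the $f_j\circ\exp$ are the
monomials of degree $k+1$ together with a basis of the annihilated
polynomials of degree at most $k$. If $T\in VN_c(G^m)$ is supported in
$E_W$, then so is each $u_jT$, and
$$\langle T,u\rangle=\sum_j\langle u_jT,f_j\circ W\rangle=0.$$
Since $u$ has compact support, this extends to every $T\in VN(G^m)$
supported in $E_W$. By the Hahn--Banach theorem, $u\in\overline{I_0(E_W)}$.

Conversely, let $u\in\overline{I_0(E_W)}$, let $T$ represent $p$, and let
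$\phi\in\D(\Gamma)$. For every $h\in\Gamma$, $T$ annihilates the function
$(l,z)\mapsto\phi(hl)u(hl,z)$. The integral of this function against a right
Haar measure $d_rh$ does not depend on $l$. We conclude that
$\int\phi(h)\langle D_p,u(h,\cdot)\rangle\,d_rh=0$, and $\phi$ is arbitrary.

(ii) By (i), a product of $k+1$ test functions vanishing on $E_W$ lies in
$\overline{I_0(E_W)}$. So $\nil(E_W)\leq k+1$ by Lemma \ref{L:smooth}. If
$k\geq1$, take $p\in\cQ_W$ with leading homogeneous part $p_k$ of degree
$k$, and take $\xi$ with $p_k(\xi)\neq0$. Let $u\in\D(G^m)\cap I(E_W)$ be
equal to $\xi(\log z)$ near the identity. Then
\begin{equation}\label{eq:power}
\langle D_p,u^k(e,\cdot)\rangle=(-i)^kk!\,p_k(\xi)\neq0,
\end{equation}
and so $u^k\notin\overline{I_0(E_W)}$.
\end{proof}

\subsection{An upper estimate}

\begin{lem}\label{L:HS}
Suppose that $\eps_1=1$. There are $r_2>0$ and $k$ such that, for every
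$p\in\cQ_W$,
$$\Big|\int_{\fg^*}p\,\hat f_1\cdots\hat f_{q+1}\Big|\leq
C_p\prod_{i=1}^{q+1}\|f_i\|_{2,k}\qquad(f_i\in\D(\fg_{r_2})).$$
\end{lem}

\begin{proof}
Let $f=f_1*\cdots*f_{q+1}$ be the Euclidean convolution. We shall estimate
$f(\log W)$ in $A(G^m)$, near the identity, by writing the kernel
$f(\log W(xy^{-1}))$ as a sum of products of two Hilbert--Schmidt kernels.

For $x,y\in G^m$, the $i$th letter of $W(xy^{-1})$ is $x_iy_i^{-1}$ or
$y_ix_i^{-1}$. Read the $2m$ factors cyclically. Two neighbors come from the
same variable exactly at the $2c$ sign changes. So the factors form $q$
blocks depending on $x$, alternating with $q$ blocks depending on $y$. Since
$\eps_1=1$, we can write
$$W(xy^{-1})=a_0(x)\,a_1(x)b_1(y)\cdots a_q(x)b_q(y)\,a_0(x)^{-1},$$
where $a_i,b_i:G^m\to G$ are smooth and preserve the identity. For
$z\in G^q$ put
$$s_i=a_iz_i^{-1},\qquad\gamma_i=a_0\,z_1b_1\cdots z_{i-1}b_{i-1}\qquad
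(1\leq i\leq q),$$
and put $s_{q+1}=z_1b_1\cdots z_qb_q$ and $\gamma_{q+1}=a_0$. Then
$W(xy^{-1})=\prod_{i=1}^{q+1}\gamma_is_i\gamma_i^{-1}$. By Lemma
\ref{L:KV}(ii), for $(x,y,z)$ near the identity,
$$\log W(xy^{-1})=Y_1+\dots+Y_{q+1},\qquad Y_i=\Ad(e^{Z_i})\log s_i,$$
where the $Z_i(x,y,z)\in\fg$ are smooth and vanish at the identity.

For $x=y=e$ and $i\leq q$ we have $Y_i=-\log z_i+O(|\log z|^2)$. Hence
$(x,y,z)\mapsto(x,y,Y_1,\dots,Y_q)$ is a diffeomorphism on a small open
neighborhood $\Omega=V\times V\times V'$ of the identity. We may assume that
$|Z_i|\leq\frac12$, $|\log s_i|<1$ and $|\log x|<1$ on $\Omega$. The image
of $\Omega$ contains $V_0\times V_0\times(\overline{\fg_{r_2}})^q$ for some
$r_2>0$ and some compact neighborhood $V_0$ of $e$. Fix a non-zero
$\chi\geq0$ in $\D(G^m)$ supported in $V_0$. In the integral defining $f$,
change variables from $(Y_1,\dots,Y_q)$ to $z$. This gives
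$$\chi(x)\chi(y)f(\log W(xy^{-1}))=
\int\sigma(x,y,z)\prod_{i=1}^{q+1}f_i(Y_i)\,dz,$$
with $\sigma\in\D(\Omega)$ independent of the $f_i$.

Expand each $f_i(Y_i)$ by Lemma \ref{L:freeze}. For
$\nu=(\nu_1,\dots,\nu_{q+1})$, expand also
$$\sigma\,e^{i\sum\nu_j\cdot Z_j}=\sum_{\mu\in\Z^{mn}}
e^{i\mu\cdot\log x}\sigma_{\nu\mu}(y,z)\qquad(x\in V)$$
in a Fourier series in $\log x$. Then
$\sum_\mu\|\sigma_{\nu\mu}\|_\infty\leq C(1+|\nu|)^{mn+1}$, and we obtain
\begin{equation}\label{eq:kernel}
\chi(x)\chi(y)f(\log W(xy^{-1}))=\sum_{\nu,\mu}\int
K_{\nu\mu}(x,z)K'_{\nu\mu}(y,z)\,dz,
\end{equation}
where
$$K_{\nu\mu}=e^{i\mu\cdot\log x}\prod_{j=1}^q(f_j)_{\nu_j}(\log s_j),\qquad
K'_{\nu\mu}=\sigma_{\nu\mu}\cdot(f_{q+1})_{\nu_{q+1}}(\log s_{q+1}),$$
both extended by zero outside $V\times V'$. Integrating first in $z$ for
$K_{\nu\mu}$, and first in $z_1$ for $K'_{\nu\mu}$, we get
$$\|K_{\nu\mu}\|_2\|K'_{\nu\mu}\|_2\leq C\|\sigma_{\nu\mu}\|_\infty
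\prod_{j=1}^{q+1}\|(f_j)_{\nu_j}\|_2.$$
With $k=mn+n+2$, Lemma \ref{L:freeze} bounds the sum of these quantities by
$C\prod\|f_i\|_{2,k}$. Put $x=gy$ in (\ref{eq:kernel}) and integrate over
$y$. By the definition of the norm of $A(G^m)$ and the Cauchy--Schwarz
inequality in $z$,
$$\|\psi\cdot f(\log W)\|_{A(G^m)}\leq C\prod_i\|f_i\|_{2,k},\qquad
\psi(g)=\int\chi(gy)\chi(y)\,dy.$$

Finally, let $T$ represent $p$. Cut $T$ into small pieces by a partition of
unity and move them by elements of $\Gamma$. This does not change $p$. As
$\psi(e)>0$, we may thus assume that $\psi>0$ on $\supp T$. Then
$\psi^{-1}T\in VN(G^m)$, and
$(2\pi)^{-n}\int p\hat f=\langle\psi^{-1}T,\psi\cdot f(\log W)\rangle$.
\end{proof}

\begin{prop}\label{P:upper}
If $\eps_1=1$ and $p\in\cQ_W$, then $|p|\leq Cw^{q-1}$. In particular,
$\deg p\leq(q-1)d$.
\end{prop}

\begin{proof}
We may assume $p\neq0$. Let $\{p_j\}$ be a basis of the space of elements of
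$\cQ_W$ of degree at most $\deg p$. By Lemma \ref{L:weight}(i),
$v=(\sum|p_j|^2)^{1/2}$ is a weight. We show that $v\leq Cw^{q-1}$.

Choose $\rho\in\D(\fg_{r_2})$ with $\hat\rho\geq0$ and $\hat\rho(0)=1$.
Choose $\phi\geq0$ in $\D(G)$, supported in $U$ and equal to $1$ near $e$.
Given $\xi\in\fg^*$, put
$$f(X)=w(\xi)^2\int\phi(h)\rho(X)e^{i\xi(hX)}dh,$$
so that
$$\hat f(\eta)=w(\xi)^2\int\phi(h)\hat\rho(\eta-\xi h)\,dh\geq0.$$
No constant below depends on $\xi$.

Substitute $h\mapsto hg$ in the integral for $g\cdot f$ and differentiate
at $g=e$. This shows that $\cL_If$ has the same form as $f$, with
$\phi(h)\rho(X)$ replaced by a test function supported in
$U\times\fg_{r_2}$ and independent of $\xi$. Since $v$ is a weight, it
follows that for every $M$
$$|\widehat{\cL_If}|\leq C\omega,\qquad
v\,|\widehat{\cL_If}|\leq Cv(\xi)\omega,$$
where
$$\omega(\eta)=w(\xi)^2\int_U(1+|\eta-\xi h|)^{-M}dh.$$
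For large $M$ we have $\|\omega\|_1\leq Cw(\xi)^2$. We also have
$\|\omega\|_\infty\leq C$, by Lemma \ref{L:volume} and the inequality
$w(\xi)\leq Cw(\eta)(1+|\eta-\xi h|)^L$. So $\|\omega\|_2\leq Cw(\xi)$. Let
$f_j\in\D(\fg_{r_2})$ be defined by $\hat f_j=\bar p_j\hat f$. As the span
of the $p_j$ is $G$-invariant, the Leibniz rule and Plancherel's theorem give
$$\|f\|_{2,k}\leq Cw(\xi),\qquad\|f_j\|_{2,k}\leq Cv(\xi)w(\xi).$$
Apply Lemma \ref{L:HS} to $p_j$ and $f,\dots,f,f_j$, and sum over $j$:
\begin{equation}\label{eq:above}
\int v^2\hat f^{\,q+1}\leq Cv(\xi)w(\xi)^{q+1}.
\end{equation}

To bound this integral from below, let $\tau>0$ be small, and let
$|\log h|\leq\tau$ and $|\zeta|\leq\tau$. We have
$$\hat f(\xi h+\zeta)=w(\xi)^2\int\phi(hg)\hat\rho(\zeta+\xi h-\xi hg)\,dg.$$
Consider $g=e^X$ with $|(1+B_{\xi h})X|\leq\tau$. By skew-symmetry,
$|X|\leq\tau$ and $|B_{\xi h}X|\leq\tau$. So, by (\ref{eq:move}), the
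integrand is at least $\frac12$ for such $g$. These $g$ form a set of
measure at least $C^{-1}w(\xi h)^{-2}$, and $w(\xi h)\leq Cw(\xi)$. Hence
$\hat f(\xi h+\zeta)\geq C^{-1}$, and
$$\int v^2\hat f^{\,q+1}=w(\xi)^2\iint\phi(h)\hat\rho(\zeta)
(v^2\hat f^{\,q})(\xi h+\zeta)\,d\zeta\,dh\geq C^{-1}w(\xi)^2v(\xi)^2.$$
Together with (\ref{eq:above}), this gives $v(\xi)\leq Cw(\xi)^{q-1}$. The
bound on the degree follows from Lemma \ref{L:weight}(ii).
\end{proof}

\section{The degree of diagonal-type sets}

\subsection{The anti-diagonal}\label{S:anti}
For linear $p$ and certain groups of low dimension, functionals of the kind
constructed in the next proof were used in \cite{LLSS}.

\begin{prop}\label{P:lower}
If $W=g_1g_2$, then $\cQ_W=\cP$.
\end{prop}

\begin{proof}
Proposition \ref{P:upper} gives $\cQ_W\subseteq\cP$. Conversely, let
$p\in\cP$. Take a real $\phi\in\D(G)$ with integral $1$, supported in a
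small neighborhood of $e$. Define distributions on $H=G\times G$ by
$$\langle T_0,u\rangle=\int\phi(g)u(g,g^{-1})\,dg,\qquad
T=(D_p\otimes\delta_e)*T_0.$$
Then $T$ has compact support in $\check{\Delta}_G$, and
$\langle T,f\circ W\rangle=\langle D_p,f\rangle$. We must show that
$T\in VN(H)$. Since $\|T^**f\|_2^2=(T*T^**f,f)$ for $f\in\D(H)$, it is enough
to show that $T*T^*\in VN(H)$.

We have
$$\langle T_0*T_0^*,u\rangle=\iint\phi(g)\phi(g')\,
u(gg'^{-1},g^{-1}g')\,dg\,dg'.$$
Put $h=g'^{-1}$ and $e^Z=gh$, so that $g^{-1}g'=he^{-Z}h^{-1}$. Thus
$T_0*T_0^*=\exp_*\kappa_\Phi$, where
$$\langle\kappa_\Phi,f\rangle=\iint\Phi(h,Z)f(Z,-hZ)\,dh\,dZ$$
and $\Phi\in\D(G\times\fg)$ is supported near $(e,0)$. Denoting by
$\hat\Phi$ the Fourier transform in $Z$, we get from Lemma \ref{L:volume}
\begin{equation}\label{eq:decay}
|\widehat{\kappa_\Phi}(\xi,\eta)|=\Big|\int_U\hat\Phi(h,\xi-\eta h)\,dh\Big|
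\leq C_\Phi\,w(\xi)^{-2}.
\end{equation}
An element $(a,b)\in H$ sends $(Z,-hZ)$ to $(Z',-h'Z')$, where $Z'=aZ$ and
$h'=bha^{-1}$. Changing variables and differentiating at $a=b=e$, we see that
$\cL_I\kappa_\Phi=\kappa_{\Phi_I}$ for a test function $\Phi_I$ supported in
$\supp\Phi$. Regard $w$ as the weight $(\xi,\eta)\mapsto w(\xi)$ on $\fh^*$.
Then (\ref{eq:decay}), applied to each $\Phi_I$, shows that
$\kappa_\Phi\in S(w^{-2})$.

Next, $D_p\otimes\delta_e=\exp_*\kappa$ and
$(D_p\otimes\delta_e)^*=\exp_*\kappa^*$, where $\kappa$ and $\kappa^*$ are
supported at $0$ and have Fourier transforms $p(-\xi)$ and
$\overline{p(-\xi)}$. Since $w$ is even and $\cP$ is finite-dimensional and
$G$-invariant, both belong to $S(w)$. If the support of $\phi$ is small
enough, Theorem \ref{T:conv}(i) gives
$\kappa\star\kappa_\Phi\star\kappa^*\in S(1)$. By Theorem \ref{T:conv}(ii),
$$T*T^*=\exp_*(\kappa\star\kappa_\Phi\star\kappa^*)\in VN(H).\qedhere$$
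\end{proof}

\begin{thm}\label{T:anti}
Let $G$ be a Lie group, and let $2d$ be the largest dimension of its
coadjoint orbits. Then:\\
{\rm (i)} The degree of local weak synthesis of $\check{\Delta}_G$ for
$A(G\times G)$ is exactly $d+1$.\\
{\rm (ii)} A function $u\in\D(G\times G)$ belongs to
$\overline{I_0(\check{\Delta}_G)}$ if and only if
$$p(-i\partial_X)u(e^Xg,g^{-1})\big|_{X=0}=0$$
for all $g\in G$ and all polynomials $p$ on $\fg^*$ for which
$|p(\xi)|^2/\det(1+B_\xi)$ is bounded.
\end{thm}

\begin{proof}
Combine Propositions \ref{P:reduction} and \ref{P:lower} with Lemma
\ref{L:weight}(iii).
\end{proof}

\begin{rmk}
The number $n-2d$ is the index of $\fg$. So the bound $[\frac n2]+1$ of
\cite[Theorem 7]{PS} is attained exactly when the index is at most $1$, as
it is for $SU(2)$, the $ax+b$ group and the Heisenberg groups. For reductive
$G$ the index is the rank, so the degree is $\binom k2+1$ for $SU(k)$ and
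$SL(k,\R)$. For a non-abelian semidirect product $\R^{n-1}\rtimes\R$ the
degree is $2$, however large $n$ is. Since $d=0$ only when $\fg$ is abelian,
we also recover the failure of local synthesis proved in \cite{LLSS}.
\end{rmk}

\subsection{Products of diagonals and longer words}\label{S:products}

\begin{lem}\label{L:delete}
Let $W'$ be obtained from $W$ by deleting one letter, and suppose that
$\cQ_{W'}$ contains a polynomial of degree $k$. Then so does $\cQ_W$. If the
deleted letter is one of two consecutive letters with the same exponent, then
$\cQ_W$ contains a polynomial of degree $k+d$.
\end{lem}

\begin{proof}
Let $T'$ represent $p'\in\cQ_{W'}$, with $\deg p'=k$. Identify $G^{m-1}$
with the subgroup of $G^m$ on which the deleted coordinate is $e$. By
Subsection \ref{S:fourier}, $T'$ belongs to $VN_c(G^m)$, and it represents
$p'$ for $W$ as well.

Now let $\eps_i=\eps_{i+1}=\eps$. Deleting either letter gives the same
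word. We take the deleted coordinate to be $g_{i+1}$ if $\eps=1$, and $g_i$
if $\eps=-1$. Embed $G^2$ in $G^m$ in the positions $i,i+1$, and put
$W_0(y)=y_i^\eps y_{i+1}^\eps$. For $g\in G^{m-1}$ and $y\in G^2$,
$$W(gy)=b(g)W_0(y)b(g)^{-1}W'(g),\qquad b(g)=g_1^{\eps_1}\cdots g_i^{\eps_i}.$$
We have $\cQ_{W_0}=\cP$ by Proposition \ref{P:lower}, after applying the
inversion of $G^2$ if $\eps=-1$. Let $T_j\in VN_c(G^2)$ represent the
elements $p_j$ of a basis of $\cP$, and let $p\in\cP$ have degree $d$. Since
$\cP$ is $G$-invariant, there are smooth functions $c_j$ on $G^{m-1}$ with
$$\langle D_p,f\rangle=\sum_jc_j(g)\,
\big\langle D_{p_j},f\big(b(g)\,\cdot\,b(g)^{-1}\big)\big\rangle
\qquad(f\in C^\infty(G)).$$
The distribution $T=\sum_j(c_jT')*T_j$ belongs to $VN_c(G^m)$ and is
supported in $E_W$. The last two displays give
$\langle T,f\circ W\rangle=\langle D_p*D_{p'},f\rangle$. By the
Poincar\'e--Birkhoff--Witt theorem, $D_p*D_{p'}$ has order exactly $d+k$.
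\end{proof}

\begin{thm}\label{T:words}
Let $G$ be a Lie group, and let $2d$ be the largest dimension of its
coadjoint orbits. Then:\\
{\rm (i)} $\nil(E_W)=(q(W)-1)d+1$ for every word $W$.\\
{\rm (ii)} The degree of local weak synthesis of
$(\Delta_G\times\Delta_G)\Delta_{G\times G}$ for $A(G^4)$ is exactly $d+1$.
\end{thm}

\begin{proof}
(i) Inverting $W$ or permuting its letters cyclically changes neither $E_W$
nor $q$. After relabeling the coordinates, we may thus assume either that
all $\eps_i=1$, or that $\eps_1=1$ and $\eps_m=-1$. By Propositions
\ref{P:reduction} and \ref{P:upper}, it suffices to find an element of
$\cQ_W$ of degree $(q-1)d$.

Call a deletion good if the second assertion of Lemma \ref{L:delete} applies
to it. In the first case, $m-1=q-1$ good deletions reduce $W$ to one letter.
In the second case, $m-2c$ good deletions reduce $W$ to an alternating word
of length $2c$. We delete its $c$ negative letters, and $c-1$ further good
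deletions leave one letter. The number of good deletions is again
$m-c-1=q-1$. Starting from the polynomial $1$, Lemma \ref{L:delete} gives
the required element.

(ii) This set consists of the points $(sx,sy,tx,ty)$ with $s,t,x,y\in G$. As
observed in \cite{PS}, it is defined by the equation
$g_1g_3^{-1}g_4g_2^{-1}=e$. Here $m=4$ and $c=2$, so $q=2$.
\end{proof}

\section{The case of a locally compact group}\label{S:lc}

Let $G$ be a locally compact group. The sets $E_W$ and the action of
$\Gamma$ are defined as before. We use the local splitting theorem of
Iwasawa and Glu\v{s}kov (\cite[Theorem A]{Gk}; see also \cite{HM}) in the
following form. There is an open subgroup $G_1$ of $G$ such that every
neighborhood of $e$ contains a compact normal subgroup $K$ of $G_1$ with the
following two properties:
\begin{itemize}
\item $G_1/K$ is a Lie group;
\item there are a Lie group $\tilde G$ and a continuous homomorphism
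$\iota:\tilde G\to G_1$ whose composition with $G_1\to G_1/K$ is a local
isomorphism.
\end{itemize}
Let $\cK$ be the family of all such $K$. It is directed downward, because a
Lie group has no small subgroups. Put
$$d(G)=\sup_{K\in\cK}d(G_1/K)\in\{0,1,2,\dots,\infty\}.$$
The next theorem shows in particular that $d(G)$ does not depend on $G_1$,
and that it agrees with the earlier definition for Lie groups.

\begin{thm}\label{T:lc}
Let $G$ be a locally compact group. Then:\\
{\rm (i)} $\nil(E_W)=(q(W)-1)d(G)+1$ for every word with $q(W)\geq2$.\\
{\rm (ii)} $\check{\Delta}_G$ is a set of weak synthesis for $A(G\times G)$
if and only if $d(G)<\infty$.\\
{\rm (iii)} $\check{\Delta}_G$ is a set of local synthesis for
$A(G\times G)$ if and only if $G_e$ is abelian.
\end{thm}

\begin{proof}
(i) We regard $A((G_1/K)^m)$ as a subalgebra of $A(G^m)$.

For the lower bound, let $K\in\cK$ and $k=(q-1)d(G_1/K)$. We may assume
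$k\geq1$, and we normalize $W$ as in the proof of Theorem \ref{T:words}. That
proof gives $T\in VN_c(\tilde G^m)$ representing a polynomial $p$ of degree
$k$. Take $\theta\in\D(\tilde G^m)$ equal to $1$ near $\supp T$. The
functional
$$u\mapsto\langle T,\theta\cdot(u\circ\iota^m)\rangle$$
is bounded on $A(G^m)$ and annihilates $I_0(E_W)$. Identify the Lie algebras
of $\tilde G$ and $G_1/K$, and choose $\xi$ as in (\ref{eq:power}). Let
$u\in\D((G_1/K)^m)$ vanish where $W=e$ and be equal to $\xi(\log W)$ near
the image of $\supp T$. Then $u\in J(E_W)$, and the functional takes the
value $(-i)^kk!\,p_k(\xi)\neq0$ at $u^k$. Hence $\nil(E_W)>k$.

For the upper bound, assume that $k=(q-1)d(G)$ is finite, and let
$u_0,\dots,u_k\in I(E_W)$ have compact support. We must show that their
product lies in $\overline{I_0(E_W)}$. Split $u_0$ by a partition of unity.
The pieces whose support misses $E_W$ belong to $I_0(E_W)$. The others can be
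moved into $G_1^m$ by $\Gamma$. After cutting off the remaining factors, we
may therefore assume that $G=G_1$.

The union of the spaces $\D((G/K)^m)$, $K\in\cK$, is a dense subalgebra of
$A(G^m)$, because averaging over $K^m$ converges strongly to the identity.
The proof of Lemma \ref{L:smooth} applies with this union in place of
$\D(G^m)$. Indeed, take $\rho\in\D((G/K_0)^{m-1})$ and $\chi\in\D(G/K_0)$
with $K_0\in\cK$ small. The functions $\rho*u_j(\cdot,e)$ in that proof then
all belong to $\D((G/K_0)^{m-1})$ and tend to $0$ there. So we may assume
that $u_0,\dots,u_k\in\D((G/K)^m)$ for a single $K$. These functions vanish
on the image of $E_W$, which is the set defined by $W$ in $(G/K)^m$. By
Theorem \ref{T:words}, their product is a limit of elements of $A((G/K)^m)$
with compact support disjoint from that set. Such elements belong to
$I_0(E_W)$.

(ii) This follows from (i) and Remark \ref{R:global}.

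(iii) The identity component of $G_1/K$ is the closure of the image of
$G_e$, and $\bigcap_{K\in\cK}K=\{e\}$. So $d(G)=0$ if and only if $G_e$ is
abelian.
\end{proof}

For example, the anti-diagonal of the compact group $\prod_{j=1}^\infty SU(2)$
is not a set of weak synthesis.

\end{document}
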